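\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\title[A short proof of Ioana's profiniteness theorem]
{A short proof of Ioana's profiniteness theorem \\ for actions with spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma\acts(X,\mu)$ be an ergodic probability measure preserving action such that the representation of $\Gamma$ on $L^2(X\times X)$ has spectral gap away from its invariant vectors. Ioana showed that the action is profinite as soon as its orbit equivalence relation has a countable-to-one Borel homomorphism into that of a modular action. We give a short proof of this theorem which needs neither the structure theory of compact actions nor approximate subgroups. It rests on the observation that an invariant relation which is transitive on a set of measure greater than $2/3$ is transitive on a co-null set. The proof also shows that ergodicity can be dropped from the theorem.
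\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ and $\Delta$ are countable groups acting by Borel automorphisms on standard Borel spaces. The {\it orbit equivalence relation} $\cR(\Gamma\acts X)$ has the $\Gamma$-orbits as its classes. A {\it homomorphism} between two equivalence relations is a map sending equivalent points to equivalent points. This note concerns a theorem of A. Ioana \cite{Io18}, according to which, in the presence of spectral gap, one can tell from $\cR(\Gamma\acts X)$ whether the action is an inverse limit of finite actions.

To state it, we fix some terminology. A partition is {\it invariant} under a group if the group permutes its pieces. An action $\Delta\acts Y$ is {\it modular} if the points of $Y$ are separated by a sequence of invariant countable Borel partitions. A probability measure preserving ({\it p.m.p.}) action $\Gamma\acts(X,\mu)$ is {\it profinite} if the points of a co-null set are separated by a sequence of invariant finite Borel partitions. Unit vectors $v_n$ of a unitary representation $\pi$ of $\Gamma$ are {\it almost invariant} if $\|\pi(g)v_n-v_n\|\to0$ for each $g\in\Gamma$, and $\pi$ has {\it spectral gap} if there is no such sequence. We let $\Gamma$ act diagonally on $(X\times X,\mu\times\mu)$ and write $L^2(X\times X)^\Gamma$ for the space of invariant vectors.

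The ergodic case of the following statement is \cite[Theorem A]{Io18}.

\begin{main}\label{A}
Let $\Gamma\acts(X,\mu)$ be a p.m.p. action, not necessarily ergodic, such that
\begin{enumerate}
\item the Koopman representation of $\Gamma$ on $L^2(X\times X)\ominus L^2(X\times X)^\Gamma$ has spectral gap, and
\item for some co-null measurable set $D\subset X$ and some modular action $\Delta\acts Y$, there is a countable-to-one Borel homomorphism from $\cR(\Gamma\acts X)_{|D}$ to $\cR(\Delta\acts Y)$.
\end{enumerate}
Then $\Gamma\acts(X,\mu)$ is profinite.
\end{main}

Condition (2) holds whenever the action is {\it orbit equivalent} to a profinite one, that is, whenever the two orbit equivalence relations are identified, modulo null sets, by an isomorphism of probability spaces. We recall two consequences, which are Corollaries B and D of \cite{Io18}. The second is stated there for ergodic actions.

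\begin{mcor}\label{B}
Let $G$ be a compact metrizable group with Haar probability measure $m_G$, and let $\Gamma<G$ be a countable dense subgroup whose left translation representation on $L^2(G)\ominus\mathbb C{\bf 1}$ has spectral gap. If $\Gamma\acts(G,m_G)$ satisfies condition (2) of Theorem \ref{A}, then the group $G$ is profinite.
\end{mcor}

\begin{mcor}\label{C}
For a p.m.p. action of a countable group with property (T), the following are equivalent: being profinite, being orbit equivalent to a profinite action, and satisfying condition (2) of Theorem \ref{A}.
\end{mcor}

Actions for which (2) fails were first exhibited by G. Hjorth \cite{Hj05}, who treated Bernoulli shifts of $\mathbb F_2$. A. Kechris \cite{Ke05}, and then I. Epstein and T. Tsankov \cite{ET10}, traced this failure to properties of the Koopman representation. Their criteria do not reach translation actions on compact groups. Ioana combined Corollary \ref{B} with spectral gap theorems such as that of J. Bourgain and A. Gamburd \cite{BG08} to obtain examples of this kind, which settled a question of Tsankov and, in part, one of Kechris.

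\subsection{Comments on the proof of Theorem \ref{A}}
The only earlier proof known to us is the one in \cite{Io18}, and ours begins in the same way. The invariant partitions of $Y$ are pulled back to partitions $\cQ_n$ of $X$. These are almost invariant, an idea going back to \cite{Hj05,Ke05,ET10}. Following Ioana, we encode a countable Borel partition $\cQ$ of $X$ by the unit vector
\begin{equation}\label{eta}
\eta_{\cQ}=\sum_{B\in\cQ,\ \mu(B)>0}\mu(B)^{-1/2}\,{\bf 1}_{B\times B}\in L^2(X\times X),
\end{equation}
and use spectral gap to approximate $\eta_{\cQ_n}$ by an invariant vector. The almost invariance of these vectors is \cite[Lemma 2.1(3)]{Io18}. We reprove it by a pointwise argument, which avoids matching the pieces of $\cQ_n$ with those of its translates.

The main difficulty is to pass from an invariant vector to an invariant partition. In \cite{Io18}, the action is first shown to be compact, by means of its maximal compact factor and Rokhlin's skew product theorem. It is then identified with a homogeneous space $G/H$ by Mackey's theorem. Two lemmas on approximate subgroups produce an open subgroup of $G$, and further estimates compare its cosets with $\cQ_n$.

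We replace all of these steps by the following argument. Let $\xi$ be an invariant vector close to $\eta_\cQ$, and write $x\sim y$ when the functions $\xi(x,\cdot)$ and $\xi(y,\cdot)$ are close in $L^2(X)$. This relation is invariant. The unit vectors $\eta_\cQ(x,\cdot)$ are pairwise equal or orthogonal, so on a large set $A$ the relation $\sim$ just says that two points lie in the same piece of $\cQ$. Now transitivity involves only three points at a time, and three points can be moved into $A$ by a single group element. Hence $\sim$ is an equivalence relation, and its classes form the desired partition.

The devices used here are classical. Invariant kernels are turned into invariant pseudometrics in the theory of weak mixing (cf.\ \cite{FKO82}). Lemma \ref{triple} combines the least norm proof of the mean ergodic theorem \cite{AB40} with a union bound of the kind familiar from self-correction arguments \cite{BLR93}. For related results on almost invariant partitions of finite sets, which we do not use, see \cite{Mi14}, \cite[Lemma 2.2]{Io20} and \cite[Lemma 3.3]{AT25}.

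\subsection{Organization of the paper}
Section \ref{S2} contains two lemmas. In Section \ref{S3} we construct the invariant partitions and prove Theorem \ref{A}. The corollaries are derived in Section \ref{S4}.

\section{Ingredients for the proof of Theorem \ref{A}}\label{S2}

In this section and the next, $\Gamma\acts(X,\mu)$ is a p.m.p. action. The piece of a partition $\cQ$ containing $x$ is denoted by $\cQ(x)$. We call a sequence $\{\cQ_n\}$ of countable Borel partitions of $X$ {\it generating} if it separates points and each term refines the previous one. Apart from elementary measure theory, we use two textbook facts.

\begin{itemize}
\item {\it The Lusin--Novikov theorem} \cite[Theorem 18.10]{Ke95}. If $\alpha:X\to Y$ is a countable-to-one Borel map between standard Borel spaces, then $X$ has a countable Borel partition into sets on which $\alpha$ is injective.
\item {\it Martingale convergence.} A generating sequence $\{\cQ_n\}$ generates the Borel $\sigma$-algebra, by \cite[Corollary 15.2]{Ke95}. Hence, by L\'evy's theorem \cite[Theorem 14.2]{Wi91}, every Borel set $C\subset X$ satisfies
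\begin{equation}\label{density}
\frac{\mu(C\cap\cQ_n(x))}{\mu(\cQ_n(x))}\longrightarrow 1\quad\text{for almost every $x\in C$.}
\end{equation}
\end{itemize}

\subsection{Almost invariant vectors}

\begin{lemma}\label{almost}
Let $\alpha:X\to Y$ be a countable-to-one Borel homomorphism from $\cR(\Gamma\acts X)$ to $\cR(\Delta\acts Y)$, where $\Delta\acts Y$ is modular. Then $X$ has a generating sequence $\{\cQ_n\}$ for which the vectors $\eta_{\cQ_n}$ are almost invariant.
\end{lemma}

\begin{proof}
Let $\{\cP_n\}$ be $\Delta$-invariant countable Borel partitions separating the points of $Y$. Taking common refinements, we may assume that $\cP_{n+1}$ refines $\cP_n$. Let $\{X_i\}$ be a countable Borel partition of $X$ into sets on which $\alpha$ is injective, and let $\cQ_n$ be the common refinement of $\{X_i\}$ and $\alpha^{-1}(\cP_n)$. Then $\{\cQ_n\}$ is generating.

Fix $g\in\Gamma$. The sequence $\cQ_n'=g^{-1}\cQ_n$ is also generating, and
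$$\langle\eta_{\cQ_n},\eta_{\cQ_n}\circ(g\times g)\rangle=\int_Xf_n\,\mathrm d\mu,\quad\text{where}\quad f_n(x)=\frac{\mu(\cQ_n(x)\cap\cQ_n'(x))}{\sqrt{\mu(\cQ_n(x))\,\mu(\cQ_n'(x))}}\in[0,1].$$
By dominated convergence, it is enough to show that $f_n\to1$ almost everywhere.

The space $X$ is covered by the countably many Borel sets
$$C=\{x\in X_i\mid gx\in X_j\ \text{and}\ \alpha(gx)=\delta\alpha(x)\},$$
indexed by $i$, $j$ and $\delta\in\Delta$. Fix one of them. Since $\delta$ permutes $\cP_n$, for $x,y\in C$ we have
$$y\in\cQ_n(x)\iff\alpha(y)\in\cP_n(\alpha(x))\iff\alpha(gy)\in\cP_n(\alpha(gx))\iff y\in\cQ_n'(x).$$
Thus $C\cap\cQ_n(x)=C\cap\cQ_n'(x)$ for all $x\in C$. By \eqref{density}, for almost every $x\in C$,
\[
f_n(x)^2\geq\frac{\mu(C\cap\cQ_n(x))}{\mu(\cQ_n(x))}\cdot\frac{\mu(C\cap\cQ_n'(x))}{\mu(\cQ_n'(x))}\longrightarrow1.\qedhere
\]
\end{proof}

\subsection{Moving three points into a large set}

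\begin{lemma}\label{triple}
For every Borel set $A\subset X$ there is an invariant Borel set $Z\subset X$ with $\mu(X\setminus Z)\leq3\mu(X\setminus A)$ and the following property: for all $x,y,z\in Z$, some $g\in\Gamma$ satisfies $gx,gy,gz\in A$.
\end{lemma}

\begin{proof}
Put $u_g(x)={\bf 1}_{X\setminus A}(gx)$. The closed convex hull of $\{u_g\}_{g\in\Gamma}$ in $L^2(X)$ is preserved by $\Gamma$, so its unique element $h$ of least norm is invariant. Also, $h\geq0$ and $\int h\,\mathrm d\mu=\mu(X\setminus A)$. Choose finite convex combinations $h_k$ of the functions $u_g$ which converge to $h$ almost everywhere. Let $Z$ be the intersection of all translates of $\{x\mid\limsup_k h_k(x)<1/3\}$. Up to a null set, $Z$ equals $\{h<1/3\}$, so Markov's inequality gives $\mu(X\setminus Z)\leq3\mu(X\setminus A)$.

If $x,y,z\in Z$, then $h_k(x)+h_k(y)+h_k(z)<1$ for large $k$. Hence $u_g(x)+u_g(y)+u_g(z)<1$ for some $g\in\Gamma$, which means that $gx,gy,gz\in A$.
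\end{proof}

\section{Proof of Theorem \ref{A}}\label{S3}

We first show that if $\eta_\cQ$ is near an invariant vector, then $\cQ$ is near an invariant partition.

\begin{lemma}\label{round}
Let $\cQ$ be a countable Borel partition of $X$ and let $\xi\in L^2(X\times X)^\Gamma$. Then there are an invariant countable Borel partition $\cS$ of $X$ and a Borel set $W\subset X$ such that $\cS$ and $\cQ$ induce the same partition of $W$, and $\mu(X\setminus W)\leq36\,\|\xi-\eta_\cQ\|_2^2$.
\end{lemma}

\begin{proof}
Fix a Borel representative of $\xi$, and write $\xi_x=\xi(x,\cdot)$ and $\eta_x=\eta_\cQ(x,\cdot)$. By Fubini's theorem, there is an invariant co-null Borel set $X_0$ such that for all $x\in X_0$ and $g\in\Gamma$ we have $\mu(\cQ(x))>0$, $\xi_x\in L^2(X)$, and $\xi_{gx}\circ g=\xi_x$ in $L^2(X)$. Define a relation on $X_0$ by
$$x\sim y\iff\|\xi_x-\xi_y\|_2<2/3.$$
It is Borel, reflexive and symmetric, and $x\sim y$ if and only if $gx\sim gy$.

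Let $A=\{x\in X_0\mid\|\xi_x-\eta_x\|_2<1/3\}$. By Markov's inequality, $\mu(X\setminus A)\leq9\|\xi-\eta_\cQ\|_2^2$. For $x,y\in X_0$, the distance $\|\eta_x-\eta_y\|_2$ is $0$ if $\cQ(x)=\cQ(y)$, and is $\sqrt2>4/3$ otherwise. The triangle inequality therefore gives
\begin{equation}\label{agree}
x\sim y\iff\cQ(x)=\cQ(y),\quad\text{for all $x,y\in A$.}
\end{equation}

Let $Z$ be the set obtained from $A$ by Lemma \ref{triple}, and note that $Z\subset\Gamma A\subset X_0$. Suppose that $x,y,z\in Z$ satisfy $x\sim y\sim z$, and choose $g$ with $gx,gy,gz\in A$. Then $gx\sim gy\sim gz$, so $gx\sim gz$ by \eqref{agree}, and hence $x\sim z$. Thus $\sim$ is an invariant equivalence relation on $Z$.

By \eqref{agree}, only countably many of its classes meet $A$, and every class is a translate of one of these. So the classes, together with $X\setminus Z$, form an invariant countable Borel partition $\cS$ of $X$. It agrees with $\cQ$ on $W=A\cap Z$ by \eqref{agree}, and $\mu(X\setminus W)\leq4\mu(X\setminus A)\leq36\|\xi-\eta_\cQ\|_2^2$.
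\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Replacing $X$ by an invariant co-null Borel subset of $D$, we may assume that $D=X$. Let $\{\cQ_n\}$ be given by Lemma \ref{almost}, and let $\xi_n$ be the orthogonal projection of $\eta_{\cQ_n}$ onto $L^2(X\times X)^\Gamma$. Then $\|\eta_{\cQ_n}-\xi_n\|_2\to0$, since otherwise normalizing a subsequence of these differences would give almost invariant vectors, contrary to (1). Pass to a subsequence for which $\sum_n\|\eta_{\cQ_n}-\xi_n\|_2^2<\infty$. Lemma \ref{round} provides invariant countable Borel partitions $\cS_n$ which agree with $\cQ_n$ on sets $W_n$ satisfying $\sum_n\mu(X\setminus W_n)<\infty$.

By the Borel--Cantelli lemma, almost every $x$ satisfies $x\in W_n$ and $\mu(\cS_n(x))>0$ for all large $n$. Two distinct such points are separated by $\cQ_n$, and hence by $\cS_n$, for all large $n$. So the countably many non-null pieces of the partitions $\cS_n$ separate the points of a co-null set. The translates of such a piece are pairwise equal or disjoint and have the same positive measure, so there are finitely many of them. Together with the complement of their union, they form an invariant finite Borel partition of $X$. These partitions show that the action is profinite.
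\end{proof}

\section{Proofs of Corollaries \ref{B} and \ref{C}}\label{S4}

Both deductions follow \cite[Section 4]{Io18} and are included for completeness.

\subsection{Proof of Corollary \ref{B}}
Let $\pi$ be the representation of $\Gamma$ on $L^2(G)\ominus\mathbb C{\bf 1}$. Its spectral gap means that $\sum_{g\in F}\|\pi(g)v-v\|^2\geq c\|v\|^2$ for some finite $F\subset\Gamma$, some $c>0$ and all $v$. This inequality passes to direct sums of copies of $\pi$. The change of variables $(x,y)\mapsto(x,x^{-1}y)$ turns the diagonal action on $G\times G$ into translation of the first coordinate, so $L^2(G\times G)\ominus L^2(G\times G)^\Gamma$ is such a direct sum. By Theorem \ref{A}, the action $\Gamma\acts(G,m_G)$ is profinite.

The Borel sets $B$ with finitely many $\Gamma$-translates therefore generate the measure algebra of $G$. As $\Gamma$ is dense, each such ${\bf 1}_B\in L^2(G)$ has a finite $G$-orbit, and hence an open stabilizer. An element of all these stabilizers acts trivially on $L^2(G)$, so it is the identity. Thus the open subgroups of the compact group $G$ have trivial intersection, and $G$ is profinite. \qed

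\subsection{Proof of Corollary \ref{C}}
The first property trivially implies the second. The second implies the third, because a profinite action is modular on an invariant co-null Borel set. Finally, property (T) makes condition (1) of Theorem \ref{A} automatic, so the third property implies the first. \qed

\end{document}
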